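\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Symmetric designs with few flag-orbits]{Primitive affine groups with few orbits on the flags of a symmetric design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05, 05B10, 20B25}
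\keywords{symmetric design, affine group, flag-orbit, difference set, Hadamard design}

\begin{abstract}
Alavi, Bayat, Daneshkhah and Montinaro showed that a flag-transitive, point-primitive affine group of a symmetric $(v,k,\lambda)$ design with $\lambda$ prime lies in $\AGaL_1(v)$, unless $v=16$. We replace flag-transitivity by a bound on the number of orbits on flags which grows faster than every power of $\log v$. Just one further case appears: the design is a Hadamard design and the group lies in $\AGaL_1(q)\wr\Sym_n$. For large odd $v$, the same holds for every $\lambda$, up to complementation. In particular, for large odd $v$, four or fewer orbits on flags force the group into $\AGaL_1(v)$. The number four is best possible, and we determine the designs that arise with five orbits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A recurring outcome in the study of flag-transitive symmetric designs is that an automorphism group of affine type has to be one-dimensional. For projective planes this goes back to Kantor \cite{Kantor}. The cases $\lambda=2$ and $\lambda=3$ are due to O'Reilly-Regueiro \cite{Regueiro} and to Dong and Zhou \cite{DongZhou}. Biliotti and Montinaro \cite{BM} proved that $G\leq\AGaL_1(v)$ whenever $G$ is a flag-transitive affine group of a nontrivial symmetric design with $\gcd(k,\lambda)=1$. The work closest to ours is that of Alavi, Bayat, Daneshkhah and Montinaro \cite[Theorem~1.1]{ABDM}: if $\lambda$ is prime and $G$ is flag-transitive and point-primitive of affine type, then $G\leq\AGaL_1(v)$ or $(v,k,\lambda)=(16,6,2)$.

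A basic tool in these papers is that $k$ divides $\lambda$ times each nontrivial subdegree, and this is lost when there are several orbits on flags. Zhan \cite{Zhan} has obtained primitivity and reduction theorems for half-flag-transitive $2$-designs. Here we allow any number $t$ of orbits on flags, of arbitrary lengths, subject to
\begin{equation}\label{eq:few}
 t\leq\max\Bigl\{\,p^{\eps},\ \exp\Bigl(\eps\sqrt{\log v/\log\log v}\,\Bigr)\Bigr\},
\end{equation}
where $v=p^d$ with $p$ prime. This condition holds for all $v$ when $t=1$, and it holds for all large $v$ when $t$ is at most a fixed power of $\log v$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps>0$ with the following property. Let $\Dmc$ be a nontrivial symmetric $(v,k,\lambda)$ design with $\lambda$ prime and $v=p^d$. Let $G$ be a point-primitive automorphism group of affine type having $t$ orbits on flags, where $t$ satisfies \eqref{eq:few}. Then one of the following holds:
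\begin{enumerate}[\rm (a)]
\item $p$ is odd and $G\leq\AGaL_1(v)$; moreover, $k$ divides $v-1$ if $t=1$;
\item $(v,k,\lambda)=(16,6,2)$;
\item $t\geq5$, $\Dmc$ is a Hadamard design, and $G\leq\AGaL_1(q)\wr\Sym_n$, where $v=q^n$, $q\equiv3\pmod 4$ and $n\geq3$ is odd.
\end{enumerate}
\end{theorem}

For $t=1$ this gives the dichotomy of \cite{ABDM}, and it also shows that $\lambda$ cannot divide $k$ in the one-dimensional case. When $v$ is large and odd, no assumption on $\lambda$ is needed.

\begin{theorem}\label{thm:general}
There are absolute constants $\eps>0$ and $v_0$ with the following property. Let $\Dmc$ be a nontrivial symmetric design on $v=p^d>v_0$ points, with $p$ odd. Let $G$ be a point-primitive automorphism group of affine type having $t$ orbits on flags, where $t$ satisfies \eqref{eq:few}. Then either $G\leq\AGaL_1(v)$, or all of the following hold:
\begin{enumerate}[\rm (a)]
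\item $v=q^n$ with $q\equiv3\pmod4$, $q\geq7$ and $n\geq3$ odd, and $G\leq\AGaL_1(q)\wr P$ for a transitive group $P\leq\Sym_n$ of odd order;
\item $\Dmc$ or its complement is a Hadamard design;
\item $t\geq\lceil(3^n-1)/(2|P|)\rceil\geq5$.
\end{enumerate}
\end{theorem}

The first inequality in (c) is attained for every odd prime $n$, by the designs $\Dmc^{\pm}_n(q)$ of Section~\ref{sec:ex}. For the smallest values of $t$ we determine the designs themselves.

\begin{corollary}\label{cor:five}
Let $\Dmc$ be a nontrivial symmetric $(v,k,\lambda)$ design, where $v$ is sufficiently large and either $v$ is odd or $\lambda$ is prime. Let $G$ be a point-primitive automorphism group of affine type with $t\leq5$ orbits on flags. Then either $G\leq\AGaL_1(v)$, or $t=5$ and $\Dmc$ is isomorphic to $\Dmc_3^{+}(q)$ or $\Dmc_3^{-}(q)$ for some $q\equiv3\pmod4$.
\end{corollary}

The proof of Theorem~\ref{thm:general} uses character sums in place of subdegrees. It needs the Feit--Thompson theorem, but not the classification of finite simple groups. We first show that $G$ has odd order and lies in $\AGaL_1(q)\wr\Sym_n$ with $n=O(\log 2t)$. If $n>1$, we prove that $G$ contains a large group of diagonal matrices. The parameter $k$ and certain intersection numbers then become values at $q$ of polynomials with small coefficients. The design equations turn into polynomial identities, which we solve.

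We have not computed $\eps$ and $v_0$, and so small designs with $2\leq t\leq4$ and $G\not\leq\AGaL_1(v)$ are not excluded. The embedding in a wreath product holds for $t$ up to a small power of $v$ (Proposition~\ref{prop:wreath}), but we obtain the Hadamard property only under \eqref{eq:few}. As in \cite{ABDM}, the designs with $G\leq\AGaL_1(v)$ are not classified.

\subsection{Examples}\label{sec:ex}
The construction below is due, in the language of matrices, to Goldberg \cite{Goldberg} for $n=3$ and to Turyn \cite{Turyn} in general. See also \cite{Momihara} for a recursive construction of skew Hadamard difference sets.

Let $q\equiv3\pmod4$ be a prime power with $q\geq7$, and let $n\geq3$ be odd. Let $\varphi$ be the quadratic character of $\Fbb_q$, with $\varphi(0)=0$, and let $\delta$ be the indicator function of $\{0\}$. For $x\in\Fbb_q^n$, put
\[
 f^{\pm}(x)=\pm\varphi(x_1\cdots x_n)+\sum_{E\neq\emptyset}\ \prod_{(i,i+1)\in E}\delta(x_{i+1})\prod_{j\text{ not covered by }E}\varphi(x_j),
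\]
where $E$ runs over the matchings of the cycle $\Zbb_n$. We regard the first term as belonging to the empty matching.

If $x\neq0$, then exactly one term is nonzero. Indeed, each cyclic run of zeros of $x$ must be matched in pairs starting from its last entry, and the entry preceding the run is used precisely when the run has odd length. Thus $f^\pm$ is an odd function taking the values $\pm1$ on nonzero vectors. The Fourier transform on $\Fbb_q$ sends $1$, $\delta$, $\varphi$ to $q\delta$, $1$, $\sqrt{-q}\,\varphi$, respectively. So the same argument, with the cycle reversed, shows that the transform of $f^\pm$ is $\pm\sqrt{-q^n}$ at each nontrivial character. The nontrivial character sums of $\{x: f^\pm(x)=1\}$ are therefore $(-1\pm\sqrt{-q^n})/2$, and this set is a difference set. Its development $\Dmc_n^\pm(q)$ is a Hadamard design.

Let $Q$ be the group of nonzero squares of $\Fbb_q$. The group $H=Q\wr\Zbb_n$ preserves $f^\pm$. It is irreducible, since it transitively permutes $n$ pairwise non-isomorphic irreducible $Q^n$-modules. It is not metacyclic, so it does not embed in $\GaL_1(q^n)$. Its orbits on vectors correspond to the cyclic classes of sign patterns $(\varphi(x_1),\dots,\varphi(x_n))$, and the difference set contains half of the nonzero classes. For $n$ prime, the primitive group $\Fbb_q^n\rtimes H$ thus has
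\[
 t=1+\frac{3^n-3}{2n}=\Bigl\lceil\frac{3^n-1}{2n}\Bigr\rceil
\]
orbits on flags, and $t=5$ if $n=3$. The designs $\Dmc_3^\pm(23)$ have parameters $(12167,6083,3041)$, and $3041$ is prime. Hence the conclusion of \cite[Theorem~1.1]{ABDM} fails for five orbits on flags.

\subsection{Definitions and notation}\label{sec:def}
A symmetric $(v,k,\lambda)$ design is \emph{nontrivial} if $2<k<v-1$, and it is a \emph{Hadamard design} if $k=(v-1)/2$ and $\lambda=(v-3)/4$. We write $N=k-\lambda$. The standard relations
\begin{equation}\label{eq:param}
 k(k-1)=\lambda(v-1),\qquad k^2-N=\lambda v,\qquad N(v-1)=k(v-k)
\end{equation}
imply that $k>\sqrt v$. An automorphism group of a symmetric design has equally many orbits on points and on blocks. Consequently, if an abelian group $V$ acts regularly on points, then the blocks are the translates of a difference set $D\subseteq V$, and the sums $\chi(D)=\sum_{x\in D}\chi(x)$ satisfy
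\begin{equation}\label{eq:flat}
 |\chi(D)|^2=N\quad\text{for every nontrivial character $\chi$ of $V$}.
\end{equation}
We refer to \cite{BJL} for these facts. The \emph{support} of an element of a direct product is the set of positions of its nontrivial components, and its \emph{weight} is the size of its support. Logarithms are natural unless a base is shown.

\section{Preliminaries}\label{sec:pre}

We begin with two arithmetical results, due to Mann \cite{Mann} (see also \cite[Chapter~II]{BJL}) and to Skinner \cite{Skinner}, respectively.

\begin{lemma}\label{lem:arith}
\begin{enumerate}[\rm (a)]
\item A nontrivial symmetric design on $2^d$ points has parameters $(4u^2,2u^2\pm u,u^2\pm u)$, where $u\geq2$ is a power of $2$.
\item If $p$ is an odd prime, $d\geq1$ and $x^2=4p^{d+1}-4p+1$ for a positive integer $x$, then $(d,x)=(1,2p-1)$ or $(p,d,x)\in\{(3,4,31),(5,6,559)\}$.
\end{enumerate}
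\end{lemma}

\begin{lemma}\label{lem:proj}
Let $D$ be a nontrivial difference set in an abelian group $V$, and let $\pi$ be a homomorphism of $V$ onto a group $U$ of order $u>1$. For $y\in U$ put $F(y)=|D\cap\pi^{-1}(y)|$. Let $\overline F$ and $\sigma^2$ be the mean and the variance of $F$ on $U\setminus\{0\}$, and put $r=F(0)-\overline F$. Then
\begin{enumerate}[\rm (a)]
\item $|F(y)-k/u|<\sqrt k$ for all $y\in U$;
\item $|\pi(D)|\geq\frac12\min\{k,u\}$;
\item $(\psi\circ\pi)(D)=r+\sum_{y\neq0}(F(y)-\overline F)\psi(y)$ for each nontrivial character $\psi$ of $U$;
\item $r=k-u\overline F$ and $N=r^2+u\sigma^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:flat} by Fourier inversion. Parseval's identity gives $\sum_yF(y)^2\leq k^2/u+k$, and (b) follows by the Cauchy--Schwarz inequality. Part (c) holds as $\sum_{y\neq0}\psi(y)=-1$. Over the nontrivial characters $\psi$, the sum in (c) has mean $0$ and mean square modulus $u\sigma^2$. Together with $k=F(0)+(u-1)\overline F$, this gives (d).
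\end{proof}

Groups of odd order are solvable \cite{FT}, and we use this without further comment.

\begin{lemma}\label{lem:perm}
Let $P\leq\Sym_n$ have odd order. Then $|P|\leq3^{(n-1)/2}$. If $P$ is primitive, then also $|P|\leq n^{1+\log_2n}$.
\end{lemma}
\begin{proof}
The first bound is Dixon's \cite{Dixon}. The second holds because a solvable primitive group is affine.
\end{proof}

\begin{lemma}\label{lem:prim}
Let $W$ be an $\Fbb_p$-space, and let $L\leq\GL(W)$ be an irreducible primitive linear group of odd order. If $|W|$ exceeds a suitable absolute constant, then $L\leq\GaL_1(|W|)$ or $|L|\leq|W|^{2/5}$.
\end{lemma}
\begin{proof}
Let $E$ be the Fitting subgroup of $L$, let $Z=Z(E)$ and let $C=C_L(Z)$. For $|L|$ odd, the structure theory of solvable quasi-primitive linear groups \cite[Sections~1 and~2]{MW} says the following. The group $Z$ is cyclic and spans a field $\Fbb_s$, the group $E/Z$ is abelian of order $e^2$, the group $C/E$ acts faithfully on $E/Z$, and $|W|$ is a power of $s^e$. Moreover, $L\leq\GaL_1(|W|)$ if $e=1$.

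Let $e>1$. As $e$ is odd, $s\leq|W|^{1/3}$. Also $e\leq\log_2|W|$, and $L/C$ acts faithfully on the field $\Fbb_s$. Since $E/Z$ is generated by at most $2\log_2e$ elements,
\[
 |L|\leq s\cdot e^2\cdot e^{4\log_2e}\cdot\log_2s\leq|W|^{1/3+o(1)}.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

In this section $\Dmc$ is a nontrivial symmetric design on $v=p^d$ points with $p$ odd, and $G$ is a point-primitive automorphism group of affine type with $t$ orbits on flags. We identify the point set with $V=\Fbb_p^d$, so that $G=V\rtimes H$ with $H\leq\GL(V)$ irreducible. The first step is a form of the classical self-conjugacy argument for difference sets.

\begin{proposition}\label{prop:odd}
The group $H$ has odd order and fixes a block $D$, on which it has $t$ orbits.
\end{proposition}
\begin{proof}
Let $D$ be a block, and suppose that $h\in H$ is an involution. Then $h(D)=D+x$ for some $x\in V$, and $\chi\circ h=\overline\chi$ for some nontrivial character $\chi$. Hence $\overline{\chi(D)}=\chi(x)\chi(D)$, and $N=\chi(x)\chi(D)^2$ is a square in the $p$-th cyclotomic field. So $N$ is a perfect square or $p$ times a perfect square.

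Let $p^s$ be the $p$-part of $k$. By \eqref{eq:param}, the $p$-part of $N$ is $p^{2s}$. Thus $N=c^2$ for a positive integer $c$, and $p^s$ divides both $c$ and $\lambda$. Now $(k-c)(k+c)=\lambda v$, and one of the two factors has $p$-part exactly $p^s$, because their sum is $2k$. So $v$ divides the other factor. This is impossible, as $c<k$ and $c<v-k$.

Therefore $G$ is a solvable primitive group, and all complements to $V$ in $G$ are conjugate. Block stabilizers are such complements, since $V$ is regular on blocks. So we can choose $D$ with $G_D=H$, and the $G$-orbits on flags correspond to the $H$-orbits on $D$.
\end{proof}

We keep this block $D$ from now on.

\begin{proposition}\label{prop:ft}
If $t=1$, then $\gcd(k,\lambda)$ is a power of $p$. If moreover $\lambda$ is prime, then $\gcd(k,\lambda)=1$ and $k$ divides $v-1$.
\end{proposition}
\begin{proof}
Suppose that a prime $\ell\neq p$ divides $k$ and $\lambda$. Let $\ell^i$ and $\ell^j$ be the $\ell$-parts of $k$ and $v-1$. By \eqref{eq:param}, both $\lambda$ and $N$ have $\ell$-part $\ell^{i-j}$, and so $i>j$. Let $S$ be a Sylow $\ell$-subgroup of $H$. As $H$ is transitive on $D$, the $S$-orbits on $D$ have lengths divisible by $\ell^i$. Among the $v-1$ nontrivial characters there is one, say $\chi$, with $|S:S_\chi|\leq\ell^j$. The $S_\chi$-orbits on $D$ have lengths divisible by $\ell^{i-j}$, and $\chi$ is constant on each of them. Thus $\ell^{i-j}$ divides $\chi(D)$, and $\ell^{2(i-j)}$ divides $N$, a contradiction.

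It remains to exclude $\lambda=p$. In that case $(2k-1)^2=4p^{d+1}-4p+1$ and $k<v$, so $k=16$ or $280$ by Lemma~\ref{lem:arith}(b). But $k$ divides the odd number $|H|$.
\end{proof}

\subsection{Reduction to wreath products}

The next lemma adapts the linear independence argument behind Rao's bound for orthogonal arrays.

\begin{lemma}\label{lem:indep}
If $\Sigma$ is an $H$-invariant set of characters of $V$ with $|\Sigma|\leq v^{1/4}$, then $H$ has at most $t$ orbits on $\Sigma$.
\end{lemma}
\begin{proof}
Consider the restrictions to $D$ of the members of $\Sigma$. Their Gram matrix has diagonal entries $k$ and other entries of modulus $\sqrt N<\sqrt k$. As $|\Sigma|<\sqrt k$, it is strictly diagonally dominant, and hence nonsingular. So the sums over the $H$-orbits on $\Sigma$ are linearly independent $H$-invariant functions on $D$.
\end{proof}

\begin{lemma}\label{lem:n}
If $H$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_n$ into nonzero subspaces, then $n=O(\log2t)$, with an absolute implied constant.
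\end{lemma}
\begin{proof}
Since $H$ is irreducible, it induces a transitive group $P$ on the summands. Let $K$ be the kernel of this action, and let $q=|V_1|$. We view characters of $V$ as $n$-tuples of characters of the $V_i$. Recall that, for fixed $0<\gamma<1/2$,
\[
 h(\gamma)n-O(\log 2n)\leq\log\binom{n}{\lfloor\gamma n\rfloor}\leq h(\gamma)n,
\]
where $h(\gamma)=-\gamma\log\gamma-(1-\gamma)\log(1-\gamma)$. We have $h(1/5)>0.5$ and $0.16<h(1/25)<0.17$.\smallskip

\noindent\textbf{(1)} Suppose that $q\geq2^{20}$, and let $j=\lfloor n/5\rfloor$. There are at most $2^nq^{n/5}\leq v^{1/4}$ characters of weight $j$. An element of odd order cannot invert a nontrivial character of $V_i$, so $K$ has at least $\binom nj2^j$ orbits on these characters. Lemmas~\ref{lem:perm} and~\ref{lem:indep} give
\[
 t\geq\binom nj2^j3^{-n/2}\geq\exp\bigl(0.08n-O(\log 2n)\bigr).
\]

\noindent\textbf{(2)} Suppose that $q<2^{20}$. We may assume that $v\geq2^{20}$. A maximal chain of block systems of $P$ has two consecutive members, with blocks of sizes $s$ and $sm$, such that $q^s<2^{20}\leq q^{sm}$. Note that $s<20$. Put $u=n/(sm)$. Merging the summands in each larger block and applying (1), we get $u=O(\log2t)$. So we may assume that $m$ exceeds any given absolute constant.

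Now merge the summands in each smaller block. This gives $um$ summands of size $q^s\geq3$. By Lemma~\ref{lem:perm}, the group induced on them has order at most $(\sqrt3\,m^{1+\log_2m})^u\leq\exp(um/10)$. With respect to this decomposition, the number of characters of weight $j=\lfloor um/25\rfloor$ is at most $\exp(0.17um)\,v^{1/25}\leq v^{1/4}$. Counting their supports and using Lemma~\ref{lem:indep}, we obtain
\[
 t\geq\binom{um}j\exp(-um/10)\geq\exp\bigl(0.06um-O(\log 2um)\bigr).
\]
Since $n<20um$, the result follows.
\end{proof}

\begin{proposition}\label{prop:wreath}
There is an absolute constant $\eps_0>0$ such that, if $v$ is sufficiently large and $t\leq v^{\eps_0}$, then $V=\Fbb_q^n$ and $H\leq\GaL_1(q)\wr P$. Here $n\geq1$ is odd, $n=O(\log2t)$, and $P$ is the transitive group of odd order induced by $H$ on the coordinates.
\end{proposition}
\begin{proof}
Choose a decomposition as in Lemma~\ref{lem:n} with $n$ maximal. Then $n$ divides $|H|$, the stabilizer of $V_1$ induces an irreducible primitive group $L$ on $V_1$, and $H\leq L\wr P$. By Lemma~\ref{lem:n}, $n=O(\eps_0\log v)$. So $q=v^{1/n}$ is large enough for Lemma~\ref{lem:prim} when $\eps_0$ is small. If $L\not\leq\GaL_1(q)$, then
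\[
 v^{1/2}<k\leq t|H|\leq v^{\eps_0}\,v^{2/5}\,3^{n/2}=v^{2/5+O(\eps_0)},
\]
which is false for small $\eps_0$.
\end{proof}

\subsection{The imprimitive linear case}\label{sec:mono}

Throughout this subsection we consider a sequence of pairs $(\Dmc,G)$ as above such that
\begin{equation}\label{eq:seq}
 v\to\infty,\qquad G\not\leq\AGaL_1(v),\qquad \log2t=o\Bigl(\max\bigl\{\log p,\sqrt{\log v/\log\log v}\bigr\}\Bigr).
\end{equation}
All assertions refer to sufficiently late terms, and we pass to subsequences when distinguishing cases. Proposition~\ref{prop:wreath} applies, with $n\geq3$. Writing $q=p^a$, we have
\begin{equation}\label{eq:small}
 \log 2t+n\log2a=o(\log q).
\end{equation}
Indeed, the left side is $O(\log2t\cdot\log2a)$. If $\log2t=o(\log p)$, this is $o(a\log p)$. In the other case of \eqref{eq:seq}, its product with $n$ is $O((\log 2t)^2\log\log v)=o(n\log q)$. In particular $q\to\infty$ and $3^n=q^{o(1)}$.

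Let $A=H\cap(\Fbb_q^*)^n$ be the group of diagonal matrices in $H$. As $|H:A|\leq a^n|P|$, the number $\tau$ of $A$-orbits on $D$ is $q^{o(1)}$ by \eqref{eq:small}. For a nonempty set $J$ of coordinates, let $A_J$ be the projection of $A$ to $(\Fbb_q^*)^J$, and write $A_1=A_{\{1\}}$. The $A$-orbit of a vector with support $J$ has length $|A_J|$. The projection of $D$ to $\Fbb_q^J$ is a union of at most $\tau$ orbits of $A_J$, and so Lemma~\ref{lem:proj}(b) gives the second of the inequalities
\begin{equation}\label{eq:AJ}
 |A|\geq k/\tau,\qquad |A_J|\geq\min\{k,q^{|J|}\}/(2\tau).
\end{equation}

Call a polynomial $R\in\Qbb[X]$, varying along the sequence, \emph{small} if its coefficients have a common denominator $q^{o(1)}$ and the sum of their absolute values is at most $q^{o(1)}$. Sums and products of boundedly many small polynomials are small. Comparing the leading term with the others, we see that
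\begin{equation}\label{eq:poly}
 |R(q)|=q^{\deg R+o(1)}\quad\text{if $R$ is small and nonzero.}
\end{equation}
In particular, two small polynomials that agree at $q$ are equal. Below, $F$, $\overline F$, $r$ and $\sigma^2$ are as in Lemma~\ref{lem:proj} for the projection $\pi$ onto the first coordinate.

\begin{lemma}\label{lem:index}
The index $M$ of $A$ in $(\Fbb_q^*)^n$ is $q^{o(1)}$.
\end{lemma}
\begin{proof}
\textbf{(1)} Suppose that $D$ contains a vector whose support $J$ has size $n-1$. Its $A$-orbit lies in a coordinate hyperplane, so \eqref{eq:AJ} and Lemma~\ref{lem:proj}(a) give
\[
 \min\{k,q^{n-1}\}/(2\tau)\leq|A_J|<k/q+\sqrt k.
\]
As $\sqrt k>q^{3/4}$, this rules out $k\leq q^{n-1}$. Hence $k>q^{n-1}\geq q^2$, and the right side is at most $2k/q$. Therefore $k>v/(4\tau)$ and $|A|>v/(4\tau^2)$, as required.\smallskip

\noindent\textbf{(2)} Suppose that $D$ has no vector of weight $n-1$. We shall reach a contradiction. Each $x\in D$ with $x_1=0$ has a second zero coordinate, so Lemma~\ref{lem:proj}(a) yields
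\[
 k/q-\sqrt k<(n-1)(k/q^2+\sqrt k).
\]
Thus $q^{n/2}<k<4n^2q^2$, which forces $n=3$ and $k<36q^2$.

The number of ordered pairs of distinct elements of $D$ that agree in the last two coordinates is $\lambda(q-1)$, which is positive and less than $k^2/q^2$. Take such a pair. Since no vector of $D$ has weight $2$, either both members have weight $3$, or both lie on the first axis. In the former case, the images of the pair under $A$ give $|A|<k^2/q^2$. In the latter case, $D$ contains at least $|A_1|$ vectors of the first axis, and $|A_1|(|A_1|-1)<k^2/q^2$. Either way, \eqref{eq:AJ} shows that $k\geq q^{2-o(1)}$.

It follows that $D$ contains vectors of weight $3$, and that
\[
 |A_1|\geq q^{1-o(1)},\qquad q^{2-o(1)}\leq|A_{\{1,2\}}|\leq|A|\leq k<36q^2.
\]
Here $|A_1|$ divides $q-1$, while $|A_{\{1,2\}}|$ divides both $(q-1)^2$ and $|A|$. Counting the vectors of weights $0$, $1$ and $3$ in $D$, we see that $k$ is the value at $q$ of a small polynomial
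\[
 \kappa(X)=\beta_0+3\beta_1(X-1)+\beta_3(X-1)^2,\qquad \beta_0\in\{0,1\},\ \beta_3>0.
\]
Let $R$ be the remainder of $\kappa(\kappa-1)$ on division by $X^3-1$. Since $q^3-1$ divides $k(k-1)$, clearing denominators turns $R(q)$ into a multiple of $q^3-1$ of modulus at most $q^{2+o(1)}$. So $R(q)=0$, and $R=0$ by \eqref{eq:poly}. Hence $\kappa$ takes a value $c\in\{0,1\}$ at the primitive cube roots of unity, and $\kappa=\beta_3(X^2+X+1)+c$. Putting $X=1$ gives $3\beta_3+c=\beta_0$. Thus $c=0$, $\beta_0=1$ and $\beta_1=\beta_3=1/3$. We now compute
\[
 k=\frac{q^2+q+1}3,\quad N=\frac{3q^2+2q+1}9,\quad F(0)=\frac{2q+1}3,\quad \overline F=\frac q3,\quad r=\frac{q+1}3,
\]
and Lemma~\ref{lem:proj}(d) gives $\sigma^2=2q/9$.

On the other hand, for $y\neq0$ the vectors of weight $1$ contribute $0$ or $1$ to $F(y)$, and those of weight $3$ contribute a multiple of $w=|A|/|A_1|\geq q^{1-o(1)}$. If this multiple does not depend on $y$, then $\sigma^2\leq1$. Otherwise $|F(y)-\overline F|\geq(w-1)/2$ on a whole coset of $A_1$, and $\sigma^2\geq q^{2-o(1)}$. Both alternatives contradict $\sigma^2=2q/9$.
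\end{proof}

\begin{proposition}\label{prop:half}
The block $D$ contains exactly half of the vectors of weight $j$, for each $j$ with $1\leq j\leq n$.
\end{proposition}
\begin{proof}
The argument uses only Lemma~\ref{lem:index}, the estimate $3^n=q^{o(1)}$, and the fact that $D$ is a nontrivial $H$-invariant difference set. So we may pass to the complement and assume that $0\notin D$. Write $n=2m+1$.

Let $\beta_J(q-1)^{|J|}$ be the number of vectors in $D$ with support $J$. For $1\in J$ and $y\neq0$, let $\beta_J(y)(q-1)^{|J|-1}$ be the number of those with first coordinate $y$. These two counts are multiples of $|A_J|$ and $|A_J|/|A_1|$, respectively, and the index of $A_J$ in $(\Fbb_q^*)^J$ divides $M$. Hence $\beta_J$ and $\beta_J(y)$ lie in $[0,1]\cap M^{-1}\Zbb$. The polynomials
\[
 \kappa(X)=\sum_{J\neq\emptyset}\beta_J(X-1)^{|J|},\qquad \Phi_y(X)=\sum_{J\ni1}\beta_J(y)(X-1)^{|J|-1}
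\]
are therefore small, and $\kappa(q)=k$, $\Phi_y(q)=F(y)$. Let $\overline\Phi$ be the mean of the $\Phi_y$ over $y\neq0$. Since $P$ is transitive and $\beta_J$ is constant on the $P$-orbits of subsets,
\begin{equation}\label{eq:deriv}
 \overline\Phi(X)=\sum_{J\ni1}\beta_J(X-1)^{|J|-1}=\kappa'(X)/n.
\end{equation}

\noindent\textbf{(1)} \emph{We determine $\kappa$.} By \eqref{eq:deriv} and Lemma~\ref{lem:proj}(d), $r$ is the value at $q$ of the small polynomial $\kappa(X)-X\kappa'(X)/n$, and $|r|\leq\sqrt N<q^{m+1/2}$. By \eqref{eq:poly}, this polynomial has degree at most $m$. Its coefficient of $X^i$ is $1-i/n$ times that of $\kappa$. Hence
\[
 \kappa(X)=\alpha(X^n-1)+\rho(X),\qquad \deg\rho\leq m,
\]
where $\alpha$ and the coefficients of the small polynomial $\rho$ lie in $M^{-1}\Zbb$. As $v-1$ divides $k(k-1)$, it divides the integer $M^2\rho(q)(\rho(q)-1)$, whose modulus is at most $q^{n-1+o(1)}$. So $\rho(q)\in\{0,1\}$, and $\rho$ is constant by \eqref{eq:poly}. Since $\kappa(1)=0$, we have $\rho=0$. Consequently $0<\alpha<1$ and
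\begin{equation}\label{eq:alpha}
 \kappa(X)=\alpha(X^n-1),\qquad r=-\alpha,\qquad N=\alpha^2+\alpha(1-\alpha)q^n.
\end{equation}

\noindent\textbf{(2)} \emph{We determine the $\Phi_y$.} By \eqref{eq:alpha} and Lemma~\ref{lem:proj}(d), the equation
\[
 \frac1{q-1}\sum_{y\neq0}\bigl(\Phi_y(X)-\overline\Phi(X)\bigr)^2=\alpha(1-\alpha)X^{2m}
\]
holds at $X=q$. The polynomial $\Phi_y$ depends only on the coset $yA_1$, so the left side has denominator dividing $M^3$ and is small. The equation is therefore an identity. In a sum of squares of real polynomials, neither the terms of highest degree nor those of lowest degree can cancel. So each $\Phi_y-\overline\Phi$ is a scalar multiple of $X^m$. Put $Y=\{y:(y,0,\dots,0)\in D\}$, with indicator function $1_Y$. Evaluating at $X=1$, we find that
\begin{equation}\label{eq:Phi}
 \Phi_y(X)=\alpha X^{2m}+(1_Y(y)-\alpha)X^m.
\end{equation}

\noindent\textbf{(3)} \emph{We determine $\alpha$.} For an additive character $\psi$ of $\Fbb_q$, put $z_\psi=\sum_{y\neq0}(1_Y(y)-\alpha)\psi(y)$. This is $0$ for the trivial character. For nontrivial $\psi$, Lemma~\ref{lem:proj}(c) and \eqref{eq:Phi} give $|{-\alpha}+q^mz_\psi|^2=N$. Thus $|z_\psi|\leq2\sqrt q$, and by \eqref{eq:alpha},
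\[
 M^2\alpha\,q^{-m}(z_\psi+\overline{z_\psi})=M^2\bigl(|z_\psi|^2-\alpha(1-\alpha)q\bigr).
\]
The right side is an algebraic integer. Its conjugates are obtained by replacing $\psi$ with other nontrivial characters, and the left side shows that they all have modulus at most $4M^2q^{1/2-m}<1$. So it is zero, and $z_\psi+\overline{z_\psi}=0$ for all $\psi$. By Fourier inversion, $1_Y(y)+1_Y(-y)=2\alpha$ for all $y\neq0$. Since $0<\alpha<1$, this forces $\alpha=1/2$.

Finally, expanding $\kappa=(X^n-1)/2$ in powers of $X-1$ gives $\sum_{|J|=j}\beta_J=\frac12\binom nj$ for $1\leq j\leq n$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:general}.}
If no suitable $\eps$ and $v_0$ exist, then there is a sequence of counterexamples satisfying \eqref{eq:seq}. For its late terms, $G\leq\AGaL_1(q)\wr P$ with $q\geq7$ and $n\geq3$ odd, and $k=(v\pm1)/2$ by Proposition~\ref{prop:half}. Then \eqref{eq:param} gives (b) and $v\equiv3\pmod4$, and (a) follows.

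A subgroup of odd order in $\GaL_1(q)$ has orbits of length at most $(q-1)/2$, because the orbits of $y$ and $-y$ are distinct and equally long for $y\neq0$. So an $H$-orbit of vectors of weight $j$ has length at most $|P|((q-1)/2)^j$. By Proposition~\ref{prop:half}, the number $t_j$ of such orbits in $D$ satisfies
\begin{equation}\label{eq:tj}
 t_j\geq\binom nj\frac{2^{j-1}}{|P|}\qquad(1\leq j\leq n).
\end{equation}
Summing over $j$ gives $t\geq(3^n-1)/(2|P|)$. By Lemma~\ref{lem:perm}, this bound is at least $13/3$ for $n=3$, and it exceeds $13$ for $n\geq5$. Thus (c) holds as well, a contradiction.\qed\medskip

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
If $p=2$, then $\lambda=u(u\pm1)$ by Lemma~\ref{lem:arith}(a), and the primality of $\lambda$ gives (b). Let $p$ be odd. If $t=1$, then $\gcd(k,\lambda)=1$ and $k\mid v-1$ by Proposition~\ref{prop:ft}, and the theorem of Biliotti and Montinaro \cite{BM} quoted in Section~\ref{sec:intro} gives (a).

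Let $t\geq2$. Take $v_0$ and $\eps$ from Theorem~\ref{thm:general}, and decrease $\eps$ until the right side of \eqref{eq:few} is less than $2$ for all $v\leq v_0$. Then $v>v_0$, and Theorem~\ref{thm:general} applies. If (a) fails, then $\Dmc$ cannot be the complement of a Hadamard design, because
\[
 \frac{q^n+1}4=\frac{q+1}4\cdot\frac{q^n+1}{q+1}
\]
is composite for $q\geq7$. So (c) holds.\qed\medskip

\noindent\textbf{Proof of Corollary~\ref{cor:five}.}
By Lemma~\ref{lem:arith}(a) we may assume that $v$ is odd. Counterexamples with $v\to\infty$ would satisfy \eqref{eq:seq}, so we may use the results of Section~\ref{sec:mono}. As $t\leq5$, inequality \eqref{eq:tj} shows that $n=3$, $P=\Zbb_3$, $(t_1,t_2,t_3)=(1,2,2)$, $t=5$ and $0\notin D$.

The intersection of $D$ with an axis is an orbit of length $(q-1)/2$ of a subgroup of odd order in $\GaL_1(q)$. Such a subgroup preserves $\varphi$. After changing the signs of some coordinates, we may therefore assume that $D$ meets each axis in the nonzero squares. Then $H$ acts on sign patterns by cyclic shifts, and \eqref{eq:Phi} reads $\Phi_y=(X^2+\varphi(y)X)/2$. Comparing the coefficients of $X-1$ and $(X-1)^2$, we obtain
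\begin{equation}\label{eq:three}
 \beta_{\{1,2\}}(y)+\beta_{\{1,3\}}(y)=1+\tfrac12\varphi(y),\qquad \beta_{\{1,2,3\}}(y)=\tfrac12.
\end{equation}

Equality holds in \eqref{eq:tj} for $j=2$, so each of the two orbits of weight $2$ in $D$ consists of all vectors in one cyclic class of sign patterns. When $y$ is a square, each plus sign in these two patterns contributes $1/2$ to the first sum in \eqref{eq:three}. So there are three plus signs. Interchanging the first two coordinates if necessary, we may take the patterns to be $(+,+,0)$ and $(+,-,0)$.

Let $u_i$ be the proportion of the vectors of weight $3$ with exactly $i$ square coordinates that lie in $D$. Averaging the second equation in \eqref{eq:three} over the squares and over the non-squares gives
\[
 u_3+2u_2+u_1=2=u_2+2u_1+u_0.
\]
At most two of the $u_i$ are nonzero, so $(u_0,u_1,u_2,u_3)$ is $(0,1,0,1)$, $(1,0,1,0)$ or $(0,\frac23,\frac23,0)$. In the last case $H$ would have an orbit of even length $2((q-1)/2)^3$, contrary to Proposition~\ref{prop:odd}. In the first two cases, $D$ is the set on which
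\[
 \pm\varphi(x_1x_2x_3)+\varphi(x_1)\delta(x_3)+\varphi(x_2)\delta(x_1)+\varphi(x_3)\delta(x_2)
\]
equals $1$, that is, $\Dmc\cong\Dmc_3^\pm(q)$.\qed

\end{document}
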